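# Distortion-Rate Function and Dispersion of Adaptively Sampled Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of a noisy stationary Gaussian process from a rate-limited description of a limited number of samples. Kipnis, Goldsmith, Eldar and Weissman expressed the asymptotic mean distortion under uniform sampling by reverse waterfilling, and their bound was later extended to all linear samplers fixed in advance. We strengthen this result in three ways. First, the bound holds for adaptive samplers, which choose each measurement, and the number of measurements, from the values already observed. Second, it has an explicit exponential strong converse. Third, under regularity conditions on the spectra, we find the exact second-order term in the horizon, both for a given filter bank and for the best adaptive sampler. Its coefficient is in closed form and accounts for aliasing and noise. We also show that adaptation can strictly reduce distortion when linear combinations of the available measurements are forbidden, so the first result does not follow from its classical counterpart without a rate constraint.

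## I. INTRODUCTION

Suppose that $T$ seconds of an analog waveform are to be recorded by a device that can take $f_sT$ samples and store $RT$ nats. For a stationary Gaussian waveform observed in noise, Kipnis, Goldsmith, Eldar and Weissman [1] found the least mean squared error $D(f_s,R)$ attainable with uniform sampling as $T\to\infty$. They also optimized it over all filter banks. This leaves two questions. Can a device do better by letting its earlier samples determine what it measures next? And how close to $D(f_s,R)$ can the error on a finite record be kept with a prescribed probability?

The method of [1] does not settle the first question. It reduces the problem to compressing the conditional mean of the source given the samples, and it uses the fact that this estimator is Gaussian. Under adaptive sampling the estimator need not be Gaussian. It may then be easier to compress than a Gaussian signal with the same covariance, so a covariance calculation gives no lower bound.

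### A. Related work

Dobrushin and Tsybakov [3] and Wolf and Ziv [4] separated indirect source coding into estimation and direct coding. Combined with a polyphase decomposition, this gives the distortion-rate function (DRF) under single-branch, multi-branch and optimized sampling [1, Thms. 14, 20, 22]. The closest later work is by Kipnis, Eldar and Goldsmith [2], who showed that no bounded linear sampler improves on the optimized filter bank. Both papers concern samplers fixed in advance and the limit of the mean distortion.

Without a rate constraint, Wasilkowski and Woźniakowski [5] showed that adaptation does not help in estimating a Gaussian signal from a fixed number of linear measurements. Wasilkowski [6] treated a variable number. We use the fact behind these results, that a Gaussian posterior has the same form under adaptive and fixed designs. Feizi, Goyal and Médard [7] studied sampling times driven by earlier samples, without quantization. Boda and Narayan [8] combined coding with source-dependent sampling of finite-alphabet memoryless sources, where the sampler sees the source before selecting from it.

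The second-order term, or *dispersion*, of lossy coding is due to Ingber and Kochman [9] and Kostina and Verdú [10]. It was extended to noisy memoryless sources in [11] and to Gauss–Markov sources in [12]. Taşçı and Kostina [13] recently treated general Gaussian sources with memory. Their remainder term is sharper than ours, but their source is in discrete time and is observed fully and without noise.

### B. Main contributions

Let $d_T$ be the squared reconstruction error averaged over $[0,T]$, and let $S_X$ and $\sigma_X^2$ be the power spectral density (PSD) and variance of the source. Theorem 3 shows that every adaptive scheme satisfies $\mathbb E\,d_T\ge D(f_s,R)$, even if both budgets hold only in expectation. With hard budgets,
$$
\mathbb P\big(d_T\le D(f_s,R)-\delta\big)\le\exp\Big(-\frac{T\delta^2}{12\,\|S_X\|_\infty\,\sigma_X^2}\Big).
$$
Theorem 4 shows, under two spectral conditions, that the least distortion guaranteed with probability $1-\epsilon$ is
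$$
D_T(\epsilon)=D(f_s,R)+\sqrt{\frac{V(f_s,R)}{T}}\;Q^{-1}(\epsilon)+o(T^{-1/2}),\tag{1}
$$
where $Q$ is the standard normal tail and $V$ is explicit. A nonadaptive sampler attains (1). The leading term is the function of [1], for a given filter bank or for the optimized one.

The main tool is Theorem 1. It shows that the tilted-information converse of [10] for the Karhunen–Loève (KL) sampler remains valid, with no loss, for every adaptive sampler.

### C. Organization

Section II defines the model, and Section III describes the results in a simple case. Section IV proves the one-shot bound. Sections V and VI treat the DRF and the dispersion, and Section VII concludes. Logarithms are natural, $[x]^+=\max\{x,0\}$, and $0\cdot\infty=0$.

## II. PROBLEM STATEMENT

The source $X(\cdot)$ and noise $\eta(\cdot)$ are independent, real, centered, stationary Gaussian processes with PSDs $S_X\in L_1$ and $S_\eta$. Write $S_{X+\eta}=S_X+S_\eta$. A *front end* is a closed linear space $\mathcal G$ of Gaussian variables that the sampler may measure. We consider two kinds.

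*1) Filter bank.* The signal $X+\eta$ passes through real filters $H_1,\dots,H_P$ with $\int S_{X+\eta}|H_p|^2df<\infty$, and each output is sampled at frequency $f_0$. The space $\mathcal G$ is the closed span of all these samples.

*2) Unrestricted front end.* The space $\mathcal G$ is the closed span of the outputs of all such filters at all times. Here $f_0>0$ is an arbitrary auxiliary constant.

The horizon $T$ is a multiple of $1/f_0$. The front end runs on the whole time axis, as when a stream is coded in blocks. Compared with observing only $[0,T]$, this strengthens the converses. It is also used in the achievability part of (1).

Let $\omega$ be a random seed, independent of $(X,\eta)$ and known to all parties. At step $j$, an *adaptive sampler* uses $(\omega,Y_1,\dots,Y_{j-1})$ in any measurable way either to stop or to choose an element of $\mathcal G$, whose value is $Y_j$. The result is $\mathbf Y=(Y_1,\dots,Y_N)$.

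Formally, the sampler chooses $a_j\in\ell_2$ and receives $\sum_i a_{ji}\xi_i$, where $(\xi_i)$ is an orthonormal basis of $\mathcal G$. Given the past, $(\xi_i)$ is distributed as a standard Gaussian sequence with finitely many linear combinations fixed. The series therefore converges almost surely and its value does not depend on the basis. The model covers sampling times, filters and feedback loops controlled by earlier samples.

The reconstruction $\hat X\in L_2[0,T]$ is conditionally independent of $(X,\eta)$ given $(\omega,\mathbf Y)$, and
$$
d_T=\frac1T\|X-\hat X\|^2,\qquad \|x\|^2=\int_0^Tx(t)^2dt .
$$
Fix $0<f_s\le\infty$ and $0<R<\infty$. In an *$(f_s,R)$ scheme*, $N\le m=\lfloor f_sT\rfloor$, and given $\omega$ the reconstruction takes at most $M=\lfloor e^{RT}\rfloor$ values. When $f_s=\infty$ the encoder may see all of $\mathcal G$. We define $D_T(\epsilon)$ as the infimum of those $d$ for which some $(f_s,R)$ scheme has $\mathbb P(d_T>d)\le\epsilon$.

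## III. OVERVIEW OF THE MAIN RESULTS

Take the unrestricted front end, no noise, and a bounded PSD that is nonincreasing in $|f|$. Define $\theta$ and the error spectrum by
$$
R=\frac12\int_{-f_s/2}^{f_s/2}\log^+\frac{S_X(f)}{\theta}\,df,\qquad
S_{\rm err}(f)=\begin{cases}\min\{S_X(f),\theta\},&|f|\le f_s/2,\\ S_X(f),&|f|>f_s/2.\end{cases}
$$
The optimal distortion in [1] is $D=\int S_{\rm err}\,df$. We show that no adaptive sampler improves on it, and that (1) holds with
$$
V=2\int S_{\rm err}^2(f)\,df .
$$
To second order, then, the best error behaves like the energy of a Gaussian process with PSD $S_{\rm err}$.

The converse rests on a trade-off. A sampler can make its observations cheaper to describe by reducing the determinant of their covariance. The determinant of the conditional covariance of the unobserved part then grows by the same factor. We show that the added estimation error outweighs the saving along every path the sampler can take.

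## IV. ADAPTIVE SAMPLING AND CODING OF A GAUSSIAN VECTOR

Let $U=\sum_i\sqrt{\lambda_i}\,\xi_i\psi_i$ be the KL expansion of a Gaussian element of a real Hilbert space. We assume $\xi_i\in\mathcal G$, and denote the covariance by $K$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Fix $\theta>0$, let $n=\#\{i:\lambda_i>\theta\}$, and put
$$
\varphi(\lambda)=[\lambda-\theta]^+-\theta\log^+(\lambda/\theta),\qquad h_\mu=[\varphi-\mu]^+\quad(\mu\ge0).\tag{2}
$$
Both functions are convex, nondecreasing and 1-Lipschitz, and both vanish on $[0,\theta]$.

**Theorem 1 (one-shot converse).** *Consider any adaptive sampler and any reconstruction $\hat X$.*

*(a) For every $\mu\ge0$,*
$$
\mathbb E\|U-\hat X\|^2+2\theta\,I(\mathbf Y;\hat X\mid\omega)+\mu\,\mathbb EN\ \ge\ \operatorname{tr}K-\operatorname{tr}h_\mu(K).\tag{3}
$$

*(b) Suppose that $N\le m$ and that $\hat X$ takes at most $M$ values given $\omega$. Let $k=\min\{m,n\}$. There are i.i.d. chi-square variables $\chi_i$ with one degree of freedom, determined by $\omega$, $\mathcal G$ and $\hat X$, such that*
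$$
J=\theta\sum_{i\le k}\Big(\chi_i+\log\frac{\lambda_i}{\theta}\Big)+\sum_{i>k}\lambda_i\chi_i\tag{4}
$$
*satisfies*
$$
\mathbb E\exp\frac{J-\|U-\hat X\|^2}{2\theta}\le M.\tag{5}
$$

*Proof.* It suffices to argue for a fixed $\omega$. In (a) we may assume that the left side is finite.

*Step 1: reduction to $n$ dimensions.* Write $U=(x,U')$, where $x=(\sqrt{\lambda_i}\xi_i)_{i\le n}\sim\mathcal N(0,\Sigma)$ and $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Complete $\xi_1,\dots,\xi_n$ to an orthonormal basis of $\mathcal G$, and let $\xi'$ denote the other basis variables. Then $\xi'$ determines $U'$ and is independent of $x$.

For fixed $\xi'$, each sample is a linear functional of $x$ plus a known number. Apply Gram–Schmidt to these functionals, discarding any that lie in the span of earlier ones. We obtain orthonormal $v_1,\dots,v_r\in\mathbb R^n$, with $r\le\min\{N,n\}$, and values $y_i=\langle v_i,x\rangle$. The event $\{r\ge i\}$ and the vector $v_i$ are determined by $(\xi',y_1,\dots,y_{i-1})$. In case (b), append further directions so that $r=k$. In both cases $\mathbf Y$ is a function of
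$$
\mathcal F=(\xi',r,y_1,\dots,y_r).
$$

Let $O_1=[v_1,\dots,v_r]$. Choose, as a function of $\mathcal F$, an orthonormal completion $O_2=[v_{r+1},\dots,v_n]$ such that
$$
O_2^{\mathsf T}\Sigma^{-1}O_2=\operatorname{diag}(1/\gamma_{r+1},\dots,1/\gamma_n),\qquad\gamma_{r+1}\ge\dots\ge\gamma_n .
$$
Cauchy interlacing for $\Sigma^{-1}$ and the Schur determinant formula give
$$
\gamma_i\ge\lambda_i>\theta,\qquad
\det(O_1^{\mathsf T}\Sigma O_1)=\prod_{i\le r}\lambda_i\prod_{r<i\le n}\frac{\lambda_i}{\gamma_i}.\tag{6}
$$

*Step 2: the law of the samples.* Put $y_i=\langle v_i,x\rangle$ for all $i\le n$. For fixed $\xi'$, the map $x\mapsto y$ is a bijection that preserves Lebesgue measure. This follows by induction and Fubini's theorem: $v_1$ is constant, and for fixed $y_1$ the remaining map has the same form on $v_1^\perp$.

Hence, under any nondegenerate Gaussian law of $x$, the density of $y$ is the density of $x$ evaluated at $\sum_iy_iv_i$. This is the product of the univariate Gaussian conditional densities computed as though the $v_i$ were fixed. The mean and variance in the $i$th factor depend only on $v_1,\dots,v_i$ and $y_1,\dots,y_{i-1}$, and thus only on $y_1,\dots,y_{i-1}$. These factors are therefore the true conditional densities.

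It follows that the standardized innovations $z_1,\dots,z_n$ of $y$ are i.i.d. standard normal and independent of $\xi'$. Given $\mathcal F$, the variables $z_i$ with $i>r$ remain so, and $y_i-\sqrt{\gamma_i}z_i$ is known. Moreover, the likelihood ratio of $(r,y_1,\dots,y_r)$ under $x\sim\mathcal N(b,\theta I)$ against $x\sim\mathcal N(0,\Sigma)$ is
$$
L(b)=\exp\Big\{\frac12\sum_{i\le r}z_i^2+\frac12\log\det\frac{O_1^{\mathsf T}\Sigma O_1}{\theta}-\frac{\|O_1^{\mathsf T}(x-b)\|^2}{2\theta}\Big\}.\tag{7}
$$
In particular, $\mathbb E[L(b)\mid\xi']=1$.

*Step 3: the observed directions.* For a deterministic point $c=(b,c')$, define the function of $\mathcal F$
$$
\iota(c)=\log L(b)+\frac{\|U'\|^2-\|U'-c'\|^2}{2\theta}.
$$
The covariance of $U'$ is at most $\theta I$, so
$$
\mathbb Ee^{\iota(c)}=\exp\Big(\frac{\langle c',Kc'\rangle}{2\theta^2}-\frac{\|c'\|^2}{2\theta}\Big)\le1 .
$$
In case (a), use the Donsker–Varadhan inequality $\mathbb E_Pg\le D(P\|P')+\log\mathbb E_{P'}e^g$, with $P$ the law of $(\mathcal F,\hat X)$ and $P'$ the product of its marginals. In case (b), sum over the codewords. This gives, respectively,
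$$
\mathbb E\,\iota(\hat X)\le I(\mathcal F;\hat X)=I(\mathbf Y;\hat X),\qquad \mathbb Ee^{\iota(\hat X)}\le M.\tag{8}
$$

*Step 4: the unobserved directions.* Condition on $(\mathcal F,\hat X)$. For $r<i\le n$, the squared error along $v_i$ is $\gamma_i(z_i+\beta_i)^2$, where $\beta_i$ is known and the $z_i$ are still i.i.d. standard normal. Let $G_\beta$ be the distribution function of $(z_i+\beta)^2$. Among intervals of a given length, the centered one has the largest Gaussian measure, so $G_\beta\le G_0$. Therefore
$$
\chi_i=G_0^{-1}\big(G_{\beta_i}((z_i+\beta_i)^2)\big)\le(z_i+\beta_i)^2,
$$
and these $\chi_i$ are conditionally i.i.d. chi-square.

Set $\chi_i=z_i^2$ for $i\le r$ and $\chi_i=\xi_i^2$ for $i>n$. Then $(r,\chi_1,\chi_2,\dots)$ has the same law as $(r,z_1^2,\dots,z_n^2,\xi_{n+1}^2,\dots)$. So the $\chi_i$ are i.i.d., and $\chi_i$ is independent of the event $\{r\ge i\}$.

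Let $J_r$ be (4) with $r$ in place of $k$. By (6) and (7),
$$
J_r-\|U-\hat X\|^2\le2\theta\,\iota(\hat X)+\Xi,\qquad
\Xi=\sum_{r<i\le n}\Big[\theta\log\frac{\gamma_i}{\lambda_i}-(\gamma_i-\lambda_i)\chi_i\Big].\tag{9}
$$
Since $\gamma_i\ge\lambda_i>\theta$,
$$
\mathbb E\big[e^{\Xi/2\theta}\mid\mathcal F,\hat X\big]=\prod_{r<i\le n}\Big(\frac{1+(\gamma_i-\lambda_i)/\lambda_i}{1+(\gamma_i-\lambda_i)/\theta}\Big)^{1/2}\le1 .
$$
Together with (8) and (9), this proves (5). It also gives $\mathbb E\,\Xi\le0$ by Jensen's inequality. Finally, $\varphi\le\mu+h_\mu$ implies
$$
\mathbb EJ_r=\operatorname{tr}K-\mathbb E\sum_{i\le r}\varphi(\lambda_i)\ \ge\ \operatorname{tr}K-\mu\,\mathbb Er-\operatorname{tr}h_\mu(K).\tag{10}
$$
Taking expectations in (9) proves (3). ∎

## V. INDIRECT DRF UNDER ADAPTIVE SAMPLING

### A. Spectral description

Let $U(t)=\mathbb E[X(t)\mid\mathcal G]$ and $\Delta=X-U$. The residual $\Delta$ is independent of $(\omega,\mathcal G,\hat X)$. As in [1], we group frequencies that alias to one another. For $f\in\Omega=[-f_0/2,f_0/2)$, let $\mathbf S(f)$ and $\mathbf S_{X+\eta}(f)$ be the diagonal matrices with entries $S_X(f-jf_0)$ and $S_{X+\eta}(f-jf_0)$, $j\in\mathbb Z$. Wiener estimation gives the spectral matrix of $U$:
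$$
\mathbf A=\begin{cases}\mathbf S\mathbf H(\mathbf H^*\mathbf S_{X+\eta}\mathbf H)^{-1}\mathbf H^*\mathbf S&\text{(filter bank)},\\ \mathbf S^2\,\mathbf S_{X+\eta}^{-1}&\text{(unrestricted)}.\end{cases}\tag{11}
$$
Here $\mathbf H_{jp}(f)=\overline{H_p(f-jf_0)}$, and inverses are pseudoinverses. The spectral matrix of $\Delta$ is $\mathbf E=\mathbf S-\mathbf A\succeq0$. We exclude the trivial case $\mathbf A=0$ a.e.

For a matrix function $\mathbf B$, put $\tau(\mathbf B)=\int_\Omega\operatorname{tr}\mathbf B(f)\,df$. Define the operator $\mathcal T(\mathbf B)$ on $L_2[0,T]$ by
$$
\langle x,\mathcal T(\mathbf B)x\rangle=\int_\Omega\mathbf x(f)^*\mathbf B(f)\mathbf x(f)\,df,
$$
where $\mathbf x(f)$ lists the Fourier transform of $x$ at the points $f-jf_0$. The covariances of $U$ and $\Delta$ on $[0,T]$ are $K=\mathcal T(\mathbf A)$ and $C=\mathcal T(\mathbf E)$. Both have norm at most $s=\|S_X\|_\infty$.

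A *mode* is a pair $(f,p)\in\Omega\times\mathbb N$. Its strength $\lambda(f,p)$ is the $p$th largest eigenvalue of $\mathbf A(f)$. We integrate over modes by $\sum_p\int_\Omega df$. Let $\lambda^\downarrow$ be the right-continuous decreasing rearrangement of $\lambda$, with $\lambda^\downarrow(\infty)=0$. Define $\theta$ and $D=D(f_s,R)$ by
$$
R=\frac12\int_0^{f_s}\log^+\frac{\lambda^\downarrow(u)}{\theta}\,du,\qquad
D=\sigma_X^2-\int_0^{f_s}[\lambda^\downarrow(u)-\theta]^+du .\tag{12}
$$
For a filter bank with $f_s\ge Pf_0$, this is the DRF of [1, Thms. 14, 20]. For the unrestricted front end, it is the optimized function of [1, Thm. 22] and [2], and it does not depend on $f_0$.

Put $\ell=\max\{\theta,\lambda^\downarrow(f_s)\}$. If $\ell=\theta$, the *active set* of modes is $F=\{\lambda>\theta\}$. If $\ell>\theta$, an active set is any $F$ of measure $f_s$ with $\{\lambda>\ell\}\subset F\subset\{\lambda\ge\ell\}$. For nondecreasing $g$ vanishing on $[0,\theta]$,
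$$
\int_Fg(\lambda)=\int_0^{f_s}g(\lambda^\downarrow)\,du=\min_{a\ge0}\Big\{af_s+\int[g(\lambda)-a]^+\Big\},\tag{13}
$$
and the minimum is attained at $a=g(\ell)$.

From now on $\mu=\varphi(\ell)$ and $h=h_\mu$. Taking $g=\varphi$ in (13) and using (12) gives
$$
D_0\triangleq D-\tau(\mathbf E)=\tau(\mathbf A)-\tau(h(\mathbf A))-\mu f_s-2\theta R .\tag{14}
$$
Note that $0\le D_0\le\sigma_X^2$ and $\theta\le s$.

The next proposition relates the eigenvalues $\lambda_i$ of $K$ to the modes. Its last part uses the following condition.

**(A1)** $S_X$ is bounded, and $\mathbf A(\cdot)$ has bounded variation on $\Omega$ in trace norm.

**Proposition 2.**

*(i) $\operatorname{tr}K=T\tau(\mathbf A)$, $\operatorname{tr}C=T\tau(\mathbf E)$, and $\operatorname{tr}h(K)\le T\tau(h(\mathbf A))$.*

*(ii) Let $s<\infty$, and let $\mathbf B=\alpha\mathbf I+\beta\mathbf E\succeq0$ and $B=\mathcal T(\mathbf B)$. If $g(\lambda)=\lambda g_1(\lambda)$ with $g_1$ continuous, then as $T\to\infty$,*
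$$
T^{-1}\operatorname{tr}g(B^{1/2}KB^{1/2})\to\tau\big(g(\mathbf A^{1/2}\mathbf B\mathbf A^{1/2})\big),\qquad T^{-1}\operatorname{tr}C^2\to\tau(\mathbf E^2).
$$

*(iii) Assume (A1). If $g$ is nondecreasing and Lipschitz on $[0,s]$ and vanishes on $[0,\theta]$, then*
$$
\sum_{i\le m}g(\lambda_i)=T\int_Fg(\lambda)+O(\log T).
$$

*Proof.* See Appendix A. Parts (i) and (ii) are forms of Berezin's inequality and Szegő's theorem. ∎

### B. Main result: converse for adaptive sampling

**Theorem 3 (adaptive sampling).** *The following hold for either front end and every horizon $T$.*

*(a) If $\mathbb EN\le f_sT$ and $I(\mathbf Y;\hat X\mid\omega)\le RT$, then $\mathbb E\,d_T\ge D(f_s,R)$.*

*(b) If $s=\|S_X\|_\infty<\infty$, then every $(f_s,R)$ scheme satisfies, for all $\delta>0$,*
$$
\mathbb P\big(d_T\le D(f_s,R)-\delta\big)\le\exp\Big(-\frac{T\delta^2}{12\,s\,\sigma_X^2}\Big).
$$

*Proof.* Let $\zeta=U-\hat X$, so that $X-\hat X=\zeta+\Delta$ with independent summands. By (3), Proposition 2(i) and (14), $\mathbb E\|\zeta\|^2\ge TD_0$. Adding $\mathbb E\|\Delta\|^2=T\tau(\mathbf E)$ proves (a).

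For (b), take $J$ from Theorem 1(b). By (10), Proposition 2(i) and (14),
$$
\mathbb EJ-2\theta RT\ge TD_0.\tag{15}
$$
Let $t>0$ and $t'=t/(1+2ts)$. Using $-\frac12\log(1+2u)\le-u+u^2$ for $u\ge0$, we get
$$
\begin{aligned}
\mathbb E\big[e^{-t\|\zeta+\Delta\|^2}\mid\zeta\big]&=\det(I+2tC)^{-1/2}e^{-t\langle\zeta,(I+2tC)^{-1}\zeta\rangle}\\
&\le\exp\big\{(-t+t^2s)\operatorname{tr}C-t'\|\zeta\|^2\big\}.
\end{aligned}
$$
Put $a=2\theta t'$. Since $\theta\le s$, we have $a<1$ and $t'/(1-a)\le t$. The squared coefficients of the $\chi_i$ in (4) sum to at most $s\operatorname{tr}K$, so $\log\mathbb Ee^{-uJ}\le-u\mathbb EJ+u^2s\operatorname{tr}K$ for $u\ge 0$. Hölder's inequality, (5) and (15) now give
$$
\mathbb Ee^{-t'\|\zeta\|^2}\le M^a\big(\mathbb Ee^{-t'J/(1-a)}\big)^{1-a}\le\exp\big\{-t'TD_0+t^2s\operatorname{tr}K\big\}.
$$
Since $t'\ge t-2t^2s$ and $\operatorname{tr}K+\operatorname{tr}C=T\sigma_X^2$, we obtain
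$$
\log\mathbb Ee^{-tTd_T}\le-tTD+3t^2s\sigma_X^2T .
$$
Markov's inequality with $t=\delta/(6s\sigma_X^2)$ completes the proof. ∎

*Remark.* For the unrestricted front end, nonadaptive samplers approach $D(f_s,R)$ as $T\to\infty$ [1], [2]. Part (a) therefore identifies the DRF over all adaptive samplers, for every integrable $S_X$.

### C. Discussion

Theorem 3 compares adaptive samplers with fixed samplers that may measure any element of a *linear space*. The next example shows that the linear structure is needed.

**Example V.1 (adaptation helps with a restricted set of measurements).** Let $X_t=A_t+B_t$, where all $A_t\sim\mathcal N(0,1)$ and $B_t\sim\mathcal N(0,\frac12)$ are independent. Each sample reads a single $A_t$ or a single $B_t$. Allow $R$ nats and an average of $\frac32$ samples per symbol.

A nonadaptive sampler produces independent Gaussian estimates of the $X_t$. Their variances $\lambda$ are $0,\frac12,1,\frac32$, at a cost of $j=0,1,1,2$ samples respectively. In this example only, take $\theta=\sqrt{3/2}\,e^{-2R}$ and $\mu=\varphi(\frac32)-\varphi(1)$. For large $R$, all four cases satisfy $\varphi(\lambda)-\mu j\le\varphi(1)-\mu$. Reverse waterfilling then bounds the mean distortion from below by
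$$
\tfrac32-\tfrac12\big(\varphi(1)+\varphi(\tfrac32)\big)-2\theta R=\tfrac14+\sqrt{3/2}\,e^{-2R}>\tfrac14+1.22\,e^{-2R}.
$$

Now read every $A_t$, and read $B_t$ only if $A_t\in\mathcal C=\bigcup_{j\in\mathbb Z}[2j\delta,(2j+1)\delta)$. By symmetry, every centered Gaussian density gives $\mathcal C$ probability $\frac12$. So the sampling budget is met. The estimate $U_t=A_t+B_t\mathbf 1\{A_t\in\mathcal C\}$ has variance $\frac54$ and mean squared error $\frac14$. As $\delta\to0$,
$$
\mathbb P(U_t\in\mathcal C)=\mathbb P(A_t\in\mathcal C,\ A_t+B_t\in\mathcal C)\to\tfrac14 .
$$
The binary divergence between $\frac14$ and $\frac12$ exceeds $\frac18$. By data processing, for small $\delta$ so does the divergence of $U_t$ from $\mathcal N(0,\frac54)$. The entropy power of $U_t$ is then at most $\frac54e^{-1/4}<0.98$.

For an i.i.d. source with finite variance and finite differential entropy, $e^{2R}$ times the DRF tends to the entropy power as $R\to\infty$ [14]. Hence, for large $R$ and long blocks, this sampler attains distortion below $\frac14+0.98\,e^{-2R}$, which no nonadaptive sampler can do.

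## VI. DISPERSION UNDER SUB-NYQUIST SAMPLING

### A. Main result: the second-order term

Compress $\mathbf E(f)$ to each eigenspace of $\mathbf A(f)$ with positive eigenvalue. Assign the eigenvalues of this compression, in decreasing order, to the corresponding modes. Each mode with $\lambda>0$ then has a *residual level* $\nu(f,p)\in[0,s]$. For a simple eigenvalue with unit eigenvector $\mathbf u$, this is $\nu=\mathbf u^*\mathbf E\mathbf u$. Define
$$
\Gamma=\int_F(\lambda-\theta)\,\nu,\qquad
V(f_s,R)=2\int_{\mathbb R}S_X^2\,df-2\int_F(\lambda^2-\theta^2)-4\Gamma .\tag{16}
$$
We require that this definition be unambiguous.

**(A2)** $\Gamma$ has the same value for every active set $F$.

**Theorem 4 (dispersion).** *Assume (A1) and (A2). For either front end and every $\epsilon\in(0,1)$, the expansion (1) holds with $D$ from (12) and $V>0$ from (16). It is attained by a nonadaptive sampler.*

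*Remarks.*

(i) For a filter bank with $f_s\ge Pf_0$, the active set is unique and (A2) is automatic. For the single-branch sampler of [1, Thm. 14], where $f_0=f_s$, formula (16) becomes
$$
V=2\int_{\mathbb R}S_X^2\,df-2\int_{-f_s/2}^{f_s/2}[\widetilde S-\theta]^+\,(2\bar S-\widetilde S+\theta)\,df,
$$
$$
\widetilde S=\frac{\sum S_X^2|H|^2}{\sum S_{X+\eta}|H|^2},\qquad \bar S=\frac{\sum S_X^3|H|^2}{\sum S_X^2|H|^2},
$$
with sums over the aliases $f-jf_s$. The function $\widetilde S$ is the one used for waterfilling in [1], while $\bar S$ appears only at second order. Condition (A1) holds, for example, if $S_X$, $S_\eta$ and $H$ have bounded variation, $H$ has compact support, and $\sum S_{X+\eta}|H|^2$ is bounded away from zero where it is nonzero.

(ii) For the unrestricted front end, modes are frequencies, $\lambda=S_X^2/S_{X+\eta}$, and $\nu=S_X-\lambda$. Thus
$$
V=2\int_{\mathbb R}\big(S_X-(\lambda-\theta)\mathbf 1_F\big)^2df .
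$$
Condition (A1) holds if $S_X$ is bounded and $\lambda$ has bounded variation on $\mathbb R$. Condition (A2) holds if $\{\lambda=\ell\}$ is a null set or if $S_X$ is constant on it. In particular, it holds for zero noise and for white noise.

### B. Proof of Theorem 4

The total error contains the cross term $2\langle\zeta,\Delta\rangle$, where $\zeta=U-\hat X$. Its conditional variance $4\langle\zeta,C\zeta\rangle$ depends on the scheme. The first proposition shows that all nearly optimal schemes give it the same value.

**Proposition 5.** *Assume $s<\infty$ and (A2). For any sequence of $(f_s,R)$ schemes, let $\mathcal E_T=\{\|\zeta\|^2\le TD_0+T^{3/4}\}$ and $c_0=\tau(\mathbf A\mathbf E)-\Gamma$. Then*
$$
\big(T^{-1}\langle\zeta,C\zeta\rangle-c_0\big)\mathbf 1_{\mathcal E_T}\to0\quad\text{in probability.}
$$

*Proof.* See Appendix B. The idea is to apply Theorem 1 to a slightly reweighted distortion measure and differentiate in the weight. ∎

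The second proposition shows that Theorem 1(b) is tight to the order we need.

**Proposition 6.** *Assume (A1). There are nonadaptive $(f_s,R)$ schemes with $\|\zeta\|^2\le J-2\theta RT+o_P(\sqrt T)$, where $J$ is given by (4) with $\chi_i=\xi_i^2$.*

*Proof.* See Appendix C. ∎

*Proof of Theorem 4.* Take any sequence of schemes, with $J$ from Theorem 1(b), or the schemes of Proposition 6 with their $J$. The law of $J$ is the same in all cases. By Proposition 2,
$$
\mathbb EJ=\operatorname{tr}K-\sum_{i\le m}\varphi(\lambda_i)=T(D_0+2\theta R)+O(\log T),
$$
$$
\frac{\operatorname{Var}J}{T}=\frac2T\Big(\operatorname{tr}K^2-\sum_{i\le m}[\lambda_i^2-\theta^2]^+\Big)\to V_0=2\tau(\mathbf A^2)-2\int_F(\lambda^2-\theta^2).
$$
Since $R>0$, Proposition 2(iii) also shows that $k$ grows linearly in $T$. As $\operatorname{Var}J\ge2k\theta^2$, we get $V_0>0$. The coefficients in (4) are at most $s$, so Lyapunov's theorem gives
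$$
Z_T=(J-\mathbb EJ)/\sqrt T\ \Rightarrow\ \mathcal N(0,V_0).
$$

Put $\Psi=2\langle\zeta,\Delta\rangle+\|\Delta\|^2-\operatorname{tr}C$. Then
$$
T(d_T-D)=\|\zeta\|^2-TD_0+\Psi.\tag{17}
$$
Given $(\zeta,J)$, the variable $\Psi$ has mean zero and variance $v_T=2\operatorname{tr}C^2+4\langle\zeta,C\zeta\rangle$. In an eigenbasis of $C$, with eigenvalues $c_j\le s$, its conditional log characteristic function at $w$ is
$$
\sum_{j\ge1}\Big[-iwc_j-\tfrac12\log(1-2iwc_j)-\frac{2w^2c_j\zeta_j^2}{1-2iwc_j}\Big]=-\frac{w^2v_T}{2}\big(1+O(|w|s)\big).
$$
By Propositions 2(ii) and 5, on $\mathcal E_T$ the ratio $v_T/T$ tends in probability to $V_1=2\tau(\mathbf E^2)+4c_0$. Here $V_1\ge0$, because $\tau(\mathbf A\mathbf E)=\int\lambda\nu\ge\Gamma$.

Let $Z_T'$ equal $\Psi/\sqrt T$ on $\mathcal E_T$, and an independent $\mathcal N(0,V_1)$ variable otherwise. Its conditional characteristic function given $(\zeta,J)$ converges in probability to that of $\mathcal N(0,V_1)$. Since $\mathbf S=\mathbf A+\mathbf E$, we have $V_0+V_1=V$. Therefore
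$$
Z_T+Z_T'\Rightarrow\mathcal N(0,V).\tag{18}
$$

*Converse.* Fix $x\in\mathbb R$. Outside $\mathcal E_T$, put $u=\|\zeta\|^2-TD_0>T^{3/4}$, and note that $v_T=O(T+u)$. By (17) and Chebyshev's inequality, the conditional probability that $d_T\le D+x/\sqrt T$ is then $O((T+u)/u^2)=O(T^{-1/2})$.

By (5) and Markov's inequality, $\|\zeta\|^2\ge J-2\theta RT-T^{1/4}$ with probability tending to one. So on $\mathcal E_T$, (17) gives $\sqrt T(d_T-D)\ge Z_T+Z_T'-o_P(1)$. By (18),
$$
\liminf_{T\to\infty}\mathbb P\big(d_T>D+x/\sqrt T\big)\ge Q(x/\sqrt V).
$$

*Achievability.* For the schemes of Proposition 6, $\mathbb P(\mathcal E_T)\to1$ and $\sqrt T(d_T-D)\le Z_T+Z_T'+o_P(1)$. The upper limit of the same probability is therefore at most $Q(x/\sqrt V)$. Taking $x$ on either side of $\sqrt V\,Q^{-1}(\epsilon)$ proves (1). ∎

### C. Example

**Example VI.1 (rectangular spectrum).** Let $S_X=\sigma_X^2/(2W)$ on $[-W,W]$ and zero elsewhere, with no noise and $\alpha=f_s/(2W)\le1$. Remarks (i) and (ii), with $H=\mathbf 1_{[-W,W]}$ in the first, both give
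$$
D=\sigma_X^2\big(1-\alpha+\alpha e^{-2R/f_s}\big),\qquad V=\frac{\sigma_X^4}{W}\big(1-\alpha+\alpha e^{-4R/f_s}\big).
$$
For this source, plain uniform sampling matches the best adaptive sampler through the second-order term.

## VII. CONCLUSIONS AND FUTURE WORK

The waterfilling distortion of [1] is a limit for all adaptive linear samplers. For a bounded PSD, the probability of beating it by a fixed margin decays exponentially in the horizon. Under (A1) and (A2), the cost of a finite horizon is given by the dispersion (16), and adaptation does not reduce this cost either.

We have not determined the second-order term when (A2) fails. Different optimal sets of modes then have different dispersions, and a sampler could choose among them after seeing some of its samples. A similar choice improves second-order performance in channel coding with feedback [16]. Example V.1 raises a second question: what is the adaptive DRF when only point samples of one fixed filter output may be read?

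## APPENDIX A: PROOF OF PROPOSITION 2

*(i)* Let $(\psi_i)$ be an orthonormal basis of $L_2[0,T]$, with aliased Fourier transforms $\boldsymbol\psi_i(f)$. Since $f_0T$ is an integer, Parseval's identity gives, for $\mathbf u\in\ell_2$,
$$
\sum_i|\mathbf u^*\boldsymbol\psi_i(f)|^2=\int_0^T\Big|\sum_ju_je^{2\pi i(f-jf_0)t}\Big|^2dt=T\|\mathbf u\|^2 .
$$
Hence $\operatorname{tr}\mathcal T(\mathbf B)=T\tau(\mathbf B)$ for positive $\mathbf B$, and by linearity whenever the trace norm of $\mathbf B$ is integrable. Now take the $\psi_i$ to be eigenvectors of $K$. Jensen's inequality for the spectral measure of multiplication by $\mathbf A$ gives $h(\lambda_i)\le\langle\psi_i,\mathcal T(h(\mathbf A))\psi_i\rangle$. Summing over $i$ proves the claim.

*(ii)* Let $q=f_0T$, and split the time axis into intervals of length $1/f_0$. Multiplication by $\mathbf B$ becomes a doubly infinite block Toeplitz operator with blocks
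$$
B_j=\frac1{f_0}\int_\Omega e^{2\pi ijf/f_0}\,W(f)\mathbf B(f)W(f)^*df .
$$
Here $W(f):\ell_2\to L_2[0,1/f_0]$ is the unitary map $\mathbf u\mapsto\sqrt{f_0}\sum_lu_le^{2\pi i(f-lf_0)t}$. The operator $\mathcal T(\mathbf B)$ is the $q\times q$ section.

Suppose that $\mathbf B$ is bounded and $\tau(\mathbf B^*\mathbf B)<\infty$. Then $\sum_j\|B_j\|_{\rm HS}^2<\infty$. Each of the two parts of the operator connecting $[0,T]$ with its complement has squared Hilbert–Schmidt norm $\sum_j\min\{|j|,q\}\|B_j\|_{\rm HS}^2=o(T)$. For two such symbols, $\mathcal T(\mathbf B\mathbf B')-\mathcal T(\mathbf B)\mathcal T(\mathbf B')$ is a product of two of these parts, so its trace norm is $o(T)$.

By induction, the trace of any nonempty product of factors $K$ and $C$, divided by $T$, converges to $\tau$ of the corresponding product of $\mathbf A$ and $\mathbf E$. This proves (ii) when $g_1$ is a polynomial. The general case follows by uniform approximation of $g_1$, since $B^{1/2}KB^{1/2}$ has bounded norm and trace $O(T)$.

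*(iii)* The map $W$ is Lipschitz in operator norm, so $\mathbf G=W\mathbf AW^*$ has bounded variation in trace norm. Regard $\Omega$ as a circle, counting the jump at its endpoint. Integration by parts gives
$$
A_j=-\frac1{2\pi ij}\oint e^{2\pi ijf/f_0}\,d\mathbf G(f),\qquad j\ne0 .
$$
Write $K_q$ for the $q\times q$ section. After reversing one index, an off-diagonal block of $K_{2q}$ is
$$
[A_{a+b+1}]_{0\le a,b<q}=-\frac1{2\pi i}\oint\Big[\frac{e^{2\pi i(a+b+1)f/f_0}}{a+b+1}\Big]_{a,b}\otimes d\mathbf G(f).
$$
The scalar matrix here is the Hilbert matrix multiplied on both sides by diagonal unitaries. The Hilbert matrix is positive, with trace at most $1+\log q$. Hence $\|K_{2q}-K_q\oplus K_q\|_1=O(\log2q)$.

We now use Lidskii's inequality, which serves a similar purpose in [13]. For positive compact operators it states that $\sum_i|\lambda_i(A)-\lambda_i(A')|\le\|A-A'\|_1$ [17]. With $g_a=[g-a]^+$, it gives
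$$
|\operatorname{tr}g_a(K_{2q})-2\operatorname{tr}g_a(K_q)|=O(\log2q),
$$
uniformly in $a\ge0$. Telescope along $q,2q,4q,\dots$ and identify the limit by (ii):
$$
|\operatorname{tr}g_a(K_q)-T\tau(g_a(\mathbf A))|\le\sum_{j\ge0}2^{-j-1}O(\log2^{j+1}q)=O(\log2q).
$$
Finally, $\sum_{i\le m}g(\lambda_i)=\min_{0\le a\le g(s)}\{am+\operatorname{tr}g_a(K)\}$. Comparison with (13) proves (iii). ∎

## APPENDIX B: PROOF OF PROPOSITION 5

Fix a sign for a small parameter $\delta$, and choose $F$ and $\kappa$ as follows. If $\ell>\theta$, fill the active set with modes from $\{\lambda=\ell\}$ in decreasing order of $\delta\nu$. There is then a threshold $\kappa\in[0,s]$ such that $\delta(\nu-\kappa)\ge0$ on $F\cap\{\lambda=\ell\}$ and $\delta(\nu-\kappa)\le0$ on $\{\lambda=\ell\}\setminus F$. If $\ell=\theta$, take $\kappa=0$. These choices depend only on the sign of $\delta$, and by (A2) they do not affect $\Gamma$.

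For $|\delta|s\le\frac12$, set
$$
B=I+\delta(C-\kappa I),\qquad\mathbf A_\delta=\mathbf A+\delta\,\mathbf A^{1/2}(\mathbf E-\kappa\mathbf I)\mathbf A^{1/2}.
$$
Apply Theorem 1(b) to $B^{1/2}U$ and $B^{1/2}\hat X$, keeping $\theta$ unchanged. The resulting variable $J$ has variance $O(T)$. By (5), (10) and Proposition 2(ii),
$$
T^{-1}\langle\zeta,B\zeta\rangle\ge\Phi(\delta)-o_P(1),\qquad
\Phi(\delta)=\tau(\mathbf A_\delta)-\tau(h(\mathbf A_\delta))-\mu f_s-2\theta R.\tag{19}
$$
By (14), $\Phi(0)=D_0$.

To expand $\Phi$, recall a fact from perturbation theory [18]. Under a self-adjoint perturbation $\delta B'$, an isolated eigenvalue of finite multiplicity moves, to first order, by $\delta$ times the eigenvalues of the compression of $B'$ to its eigenspace. Thus a mode of strength $\lambda>0$ moves to $\lambda+\delta\lambda(\nu-\kappa)+o(\delta)$.

Also $(1-|\delta|s)\mathbf A\preceq\mathbf A_\delta\preceq(1+|\delta|s)\mathbf A$. The difference quotients of the ordered eigenvalues are therefore bounded by the integrable function $s\lambda$, and dominated convergence applies. We have $\lambda h'(\lambda)=\lambda-\theta$ above $\ell$, and $h=0$ below $\ell$. Hence
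$$
\begin{aligned}
\tau(h(\mathbf A_\delta))-\tau(h(\mathbf A))&=\delta\int_{\lambda>\ell}(\lambda-\theta)(\nu-\kappa)+(\ell-\theta)\int_{\lambda=\ell}[\delta(\nu-\kappa)]^++o(\delta)\\
&=\delta\int_F(\lambda-\theta)(\nu-\kappa)+o(\delta).
\end{aligned}
$$
Since $\tau(\mathbf A)-\int_F(\lambda-\theta)=D_0$, we obtain
$$
\Phi(\delta)=(1-\delta\kappa)D_0+\delta c_0+o(\delta).
$$
On $\mathcal E_T$, on the other hand,
$$
T^{-1}\langle\zeta,B\zeta\rangle\le(1-\delta\kappa)(D_0+T^{-1/4})+\delta\,T^{-1}\langle\zeta,C\zeta\rangle .
$$
Combining these with (19) gives, on $\mathcal E_T$,
$$
\delta\big(T^{-1}\langle\zeta,C\zeta\rangle-c_0\big)\ge-o(|\delta|)-o_P(1).
$$
The first error term is deterministic and independent of $T$. The second tends to zero as $T\to\infty$ for fixed $\delta$. Divide by $|\delta|$, let $T\to\infty$, and then let $\delta\to0$. The two signs of $\delta$ give the two required inequalities. ∎

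## APPENDIX C: PROOF OF PROPOSITION 6

We use random coding and the usual change of measure for distortion balls [15], [10]. The sampler measures the $k\le m$ KL coefficients $x_i=\sqrt{\lambda_i}\xi_i$, $i\le k$. Note that $k\le\operatorname{tr}K/\theta=O(T)$.

The seed supplies $M$ independent codewords with law $\Pi=\bigotimes_{i\le k}\mathcal N(0,\lambda_i-\theta)$. The encoder selects the one nearest to $x$, and the other KL coordinates are reconstructed as zero. Define
$$
\Pi_x=\bigotimes_{i\le k}\mathcal N\big((1-\theta/\lambda_i)x_i,\ b_i^2\big),\qquad b_i^2=\theta(1-\theta/\lambda_i),
$$
and $j(x)=\theta\sum_{i\le k}(\xi_i^2+\log(\lambda_i/\theta))$. Bayes' rule for the channel $x=c+\mathcal N(0,\theta I)$ gives
$$
\frac{d\Pi}{d\Pi_x}(c)=\exp\frac{\|x-c\|^2-j(x)}{2\theta}.\tag{20}
$$
Let $\rho=j(x)-2\theta\log M$. Proposition 2(iii) with $g=\log^+(\lambda/\theta)$ shows that $\rho=k\theta+O_P(\sqrt T)$.

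For fixed $x$ and $c\sim\Pi_x$, we can write
$$
\|x-c\|^2=\sum_{i\le k}\big(\theta\xi_i/\sqrt{\lambda_i}-b_iw_i\big)^2
$$
with i.i.d. standard normal $w_i$. This sum has three properties.

- Its mean is $k\theta+\sum_{i\le k}(\theta^2/\lambda_i)(\xi_i^2-1)=k\theta+O_P(\sqrt T)$.
- Its variance is $O_P(T)$ and is at least $2\sum b_i^4\ge2(\theta/s)^2\sum_{i\le k}(\lambda_i-\theta)^2$. This lower bound grows linearly in $T$ by Proposition 2(iii).
- The third absolute central moments of its terms sum to $O\big(\sum_{i\le k}(1+|\xi_i|^3)\big)=O_P(T)$.

Fix $\delta>0$. After standardization, the interval $[\rho+\delta\sqrt T,\rho+2\delta\sqrt T]$ has endpoints that are $O_P(1)$ and length bounded away from zero in probability. The Berry–Esseen error is $O_P(T^{-1/2})$. So, with probability tending to one over $x$, the sum lies in this interval with $\Pi_x$-probability at least $1/T$. For such $x$, (20) gives
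$$
\Pi\big(\|x-c\|^2\le\rho+2\delta\sqrt T\big)\ge\frac{e^{\delta\sqrt T/(2\theta)}}{MT}.
$$
All $M$ codewords miss this ball with probability at most $\exp(-e^{\delta\sqrt T/(2\theta)}/T)$, which tends to zero. Adding the energy $\sum_{i>k}\lambda_i\xi_i^2$ of the other coordinates yields
$$
\|\zeta\|^2\le J-2\theta\log M+2\delta\sqrt T
$$
with probability tending to one. The scheme does not depend on $\delta$, and $\log M=RT+o(1)$, so the proposition follows. ∎

## REFERENCES

[1] A. Kipnis, A. J. Goldsmith, Y. C. Eldar and T. Weissman, "Distortion rate function of sub-Nyquist sampled Gaussian sources," *IEEE Trans. Inf. Theory*, vol. 62, 2016. arXiv:1405.5329.

[2] A. Kipnis, Y. C. Eldar and A. J. Goldsmith, "Fundamental distortion limits of analog-to-digital compression," *IEEE Trans. Inf. Theory*, vol. 64, 2018. arXiv:1601.06421.

[3] R. Dobrushin and B. Tsybakov, "Information transmission with additional noise," *IRE Trans. Inf. Theory*, vol. 8, 1962.

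[4] J. Wolf and J. Ziv, "Transmission of noisy information to a noisy receiver with minimum distortion," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[5] G. W. Wasilkowski and H. Woźniakowski, "Can adaption help on the average?" *Numer. Math.*, vol. 44, 1984.

[6] G. W. Wasilkowski, "Information of varying cardinality," *J. Complexity*, vol. 2, 1986.

[7] S. Feizi, V. K. Goyal and M. Médard, "Time-stampless adaptive nonuniform sampling for stochastic signals," *IEEE Trans. Signal Process.*, vol. 60, 2012.

[8] V. P. Boda and P. Narayan, "Sampling rate distortion," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[9] A. Ingber and Y. Kochman, "The dispersion of lossy source coding," in *Proc. Data Compression Conf.*, 2011.

[10] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] V. Kostina and S. Verdú, "Nonasymptotic noisy lossy source coding," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

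[12] P. Tian and V. Kostina, "The dispersion of the Gauss–Markov source," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[13] E. Taşçı and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

[14] T. Linder and R. Zamir, "On the asymptotic tightness of the Shannon lower bound," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[15] E.-H. Yang and Z. Zhang, "On the redundancy of lossy source coding with abstract alphabets," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[16] A. B. Wagner, N. V. Shende and Y. Altuğ, "A new method for employing feedback to improve coding performance," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc., 2005.

[18] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. Springer, 1976.
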